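\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}[1]{\mathcal{#1}}

\title{Incentive-Compatible Diffusion with a Constant Ratio\\ on All Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babichenko, Dean and Tennenholtz posed the problem of selecting an influential vertex of a directed graph so that no vertex gains by changing its out-edges, and the expected influence of the selected vertex is within a constant factor of the maximum. Such mechanisms were found for forests and for restricted families of acyclic graphs. We prove that one exists for all directed graphs, and more generally for all weighted networks in the linear threshold model. Our \emph{Shortlist} mechanism is exactly incentive compatible and has a version that runs in expected polynomial time. The analysis rests on a capped flow that is stable under the deviations of a single vertex, and on a covering inequality for self-avoiding random paths.
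\end{abstract}

\section{Introduction}

A platform that wishes to start a campaign may offer a benefit to one influential user. It learns who is influential from the links that the users create, and a user who wants the benefit may add or drop links in order to get it. Babichenko, Dean and Tennenholtz~\cite{BDT18} asked for a selection mechanism that is \emph{incentive compatible} (IC), so that these manipulations are useless, and that has a bounded approximation ratio. They obtained bounded ratios on trees, on balanced forests and on balanced monotone acyclic graphs. Their mechanism for general graphs is IC, but its ratio is unbounded. Networks of followers are full of cycles, so the motivating case remained open.

The path $1\to2\to\dots\to n$ shows what cycles do. Vertex $i$ has influence $i$, and we would like to select $n$. However, $n$ may choose to follow $1$. The graph is then a cycle, all $n$ vertices look alike, and a symmetric mechanism gives each of them at most $1/n$. By incentive compatibility, $n$ gets at most $1/n$ on the path too. Thus a mechanism must spread its probability thinly over a path, while on a star it must give a constant probability to the centre.

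A natural way to do both is to treat influence as a flow. Each vertex creates one unit, passes on at most $s$ units, and keeps the \emph{surplus}. We would like to select a vertex in proportion to its surplus. There are two difficulties.
\begin{itemize}
\item The flow that leaves a vertex may return to it, so its surplus depends on its own out-edges.
\item The probability of $x$ must be computed without the out-edges of $x$. Different vertices are therefore normalized in different graphs, and yet their probabilities must add up to a number between a positive constant and one.
\end{itemize}
The \emph{Shortlist} mechanism samples a small set of vertices according to their surplus, erases the out-edges of the whole set, and computes the surplus again. It selects a member that is still influential and would be sampled a second time. For a typical $s$, the out-edges of a member are unlikely to affect who else is on the list, and once the list is fixed they affect nothing. The main work is to show that enough surplus survives the erasure.

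In Proposition~\ref{prp:ic} we show that the mechanism is well-defined and IC on all networks. Our main result, Theorem~\ref{thm:main}, states that its approximation ratio is bounded by an absolute constant, with no assumption on the network. The covering inequality behind both is proved in Section~\ref{sec:cover}. Theorem~\ref{thm:poly} gives a version that runs in expected polynomial time and is still exactly IC. The constant that we obtain is very large, and we have not tried to optimize it; Example~\ref{ex:lower} shows that it cannot be below $e/(e-1)$. As in~\cite{BDT18}, the mechanism selects at most one vertex and may select none.

\subsection{Related work}

\subsubsection{Incentive-compatible mechanisms}
IC selection by in-degree was studied by Alon et al.~\cite{AFPT11} and by Fischer and Klimm~\cite{FK15}, and axiomatically by Holzman and Moulin~\cite{HM13}. The idea of ignoring the out-edges of a random set of candidates comes from~\cite{AFPT11}. There the set is drawn without looking at the graph, whereas our shortlist depends on the reports.

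The closest work after~\cite{BDT18} is by the same authors~\cite{BDT20}. They achieve the ratio $\ln16$ on all forests, and we follow them in evaluating each vertex in the graph without its out-edges. Zhang, Zhang and Zhao~\cite{ZZZ21} and Zhao, Zhang and Zhao~\cite{ZZZ23} obtain the ratios $2$ and $1+\ln2$ on acyclic graphs. Their objective is the number of vertices that can reach the winner, and their agents can only hide edges. None of these works bounds the ratio on graphs with cycles.

Using shared randomness to reconcile such leave-one-out views goes back to the consensus estimates of Goldberg and Hartline~\cite{GH03}; see also Eden et al.~\cite{EFGMM23}. Dughmi et al.~\cite{DHKN17} used Bernoulli factories to obtain exact incentive compatibility from samples, as we do in Section~\ref{sec:poly}.

\subsubsection{Diffusion in networks}
Our influence measure is that of the linear threshold model, in the live-edge form given by Kempe, Kleinberg and Tardos~\cite{KKT03}. The capped flow is a clearing vector in the sense of Eisenberg and Noe~\cite{EN01}, and it is related to the divisible sandpile of Levine and Peres~\cite{LP09}. Lemma~\ref{lem:compare} is the usual comparison principle for such systems. The recursion~\eqref{eq:F} runs over the tree of self-avoiding paths, a device used for counting by Weitz~\cite{Wei06}. Our covering inequality resembles the percolation inequality proposed by Kozma and Nitzan~\cite{KN24}, but concerns a different random graph and is proved directly.

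\section{The model}

\subsection{Network and diffusion}

A \emph{network} $G$ consists of a set $V$ of $n$ vertices and weights $w(u,v)\ge0$, with $w(u,u)=0$ and
\[\kappa(u):=1-\sum_v w(u,v)\ge0.\]
The weight $w(u,v)$ is the attention that $u$ pays to $v$. The model of~\cite{BDT18} is the case where $w(u,v)$ is the reciprocal of the out-degree of $u$ on every edge $(u,v)$ of a directed graph.

All paths are simple, and a single vertex is a path. The weight $w(\pi)$ of a path is the product of the weights of its edges. The \emph{random path} from $z$ starts at $z$. When at $u$, it picks $v$ with probability $w(u,v)$ and nothing with probability $\kappa(u)$. It moves to $v$ if $v$ is new. It stops if it picks nothing, and also if $v$ was already visited, in which case we say that it \emph{collides at} $v$. If $\pi$ starts at $z$, the random path from $z$ begins with $\pi$ with probability $w(\pi)$.

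Let $h(z,y)$ be the probability that the random path from $z$ visits $y$. The \emph{influence} of a vertex $y$ and of a set $A$ are
\[I(y)=\sum_z h(z,y),\qquad I(A)=\sum_z\Pr(\text{the random path from $z$ meets $A$}).\]
Thus $I(y)$ is the total weight of the paths that end at $y$, and $I(A)$ is the total weight of the paths that meet $A$ exactly at their last vertex. The function $I(A)$ is monotone and subadditive, and it does not depend on the out-edges of the members of $A$. We put $I^*=\max_yI(y)$, so $1\le I^*\le n$.

We write $G_R$ for the network with the out-edges of all members of $R$ erased, and $G_x$ when $R=\{x\}$. A subscript names the network in which a quantity is computed; the default is $G$. Cutting a path at a vertex of $R$ shows that
\begin{equation}\label{eq:cut}
\text{the paths that meet $R$ and end at $y$ have total weight at most }\sum_{z\in R}I(z)h(z,y).
\end{equation}
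For a threshold $t>0$, let
\[H_G(t)=\{y:I_G(y)\ge t\},\qquad B_G(t)=I_G(H_G(t)).\]
Throughout, $\|\cdot\|$ is the $\ell_1$ norm, inequalities between vectors are pointwise, and $\log$ is to base two.

\subsection{Incentive compatibility}

\begin{definition}
A \emph{selection mechanism} $\cl M$ maps each network to a random element of $V\cup\{\emptyset\}$, where $I(\emptyset)=0$. It is \emph{IC} if $\Pr(\cl M(G)=x)=\Pr(\cl M(G_x)=x)$ for all $G$ and $x$. It has \emph{approximation ratio} $C$ if $\EE[I(\cl M(G))]\ge I^*/C$ for all $G$.
\end{definition}

On the family of all directed graphs this is equivalent to the definition of~\cite{BDT18}, since every deviation can be reversed.

\begin{example}\label{ex:lower}
No IC mechanism has a ratio below $e/(e-1)$. By relabelling the vertices at random, we may assume that the mechanism is symmetric. On the path $1\to\dots\to n$, a vertex $i\ge2$ can redirect its edge to $1$ and form a cycle of length $i$. Its probability $p_i$ is therefore at most $1/i$, and
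\[\sum_i ip_i\le \frac ne+\sum_{i>n/e}\frac{i-n/e}{i}=\Big(1-\frac1e+o(1)\Big)n.\]
\end{example}

\section{The Shortlist Mechanism}

We first define the surplus and establish its properties. We then present the mechanism.

\subsection{The surplus}

Fix a cap $s>0$ and write $(P\varphi)(v)=\sum_uw(u,v)\varphi(u)$. A \emph{flow} for a source vector $\sigma\in\mathbb R^V$ is a vector $\varphi\in\mathbb R^V$ with $\varphi\le\min(s,\sigma+P\varphi)$. Suppose that a flow exists. Since the right side is monotone in $\varphi$, the pointwise supremum $\Phi$ of all flows is a flow, and $\Phi=\min(s,\sigma+P\Phi)$. The \emph{surplus} of $\sigma$ is
\[\lambda=\sigma+P\Phi-\Phi=(\sigma+P\Phi-s)_+.\]
Summing over the vertices gives
\begin{equation}\label{eq:conserve}
\|\lambda\|=\sum_v\sigma(v)-\sum_u\kappa(u)\Phi(u).
\end{equation}

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item[(a)] Suppose that $\sigma$ has a non-negative flow in $G_R$, and let $\lambda$ be its surplus there. Then every $\sigma'\ge\sigma$ has a flow in $G$, and its surplus satisfies $\lambda'\ge\lambda$ and $\|\lambda'-\lambda\|\le\|\sigma'-\sigma\|+s|R|$.
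\item[(b)] If $\sigma$ and $\sigma'$ both have flows in $G$, their surpluses satisfy $\|\lambda'-\lambda\|\le\|\sigma'-\sigma\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The largest flow $\Phi\ge0$ for $\sigma$ in $G_R$ is a flow for $\sigma'$ in $G$. Hence $\Phi'\ge\Phi$ and $\lambda'\ge\lambda$. By~\eqref{eq:conserve},
\[\|\lambda'\|-\|\lambda\|\le\|\sigma'-\sigma\|+\sum_u(\kappa_{G_R}(u)-\kappa(u))\Phi(u)\le\|\sigma'-\sigma\|+s|R|.\]
(b) When $R=\emptyset$, this argument does not need $\Phi\ge0$. Compare each of $\sigma,\sigma'$ with $\max(\sigma,\sigma')$.
\end{proof}

Random paths stop when they collide, while flows do not. We account for the collisions through the source vector, but only for paths that avoid all influential vertices. For $A\subseteq V$, let
\[K_G^A(v)=\sum_z\Pr(\text{the random path from $z$ avoids $A$ and collides at $v$}).\]

\begin{definition}
For $A\supseteq H_G(s)$, let $\lambda_G^A$ be the surplus in $G$ of the source vector $1-K_G^A$. The \emph{surplus of the network} is $\lambda_G=\lambda_G^{H_G(s)}$.
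\end{definition}

Lemmas~\ref{lem:compare}(a) and~\ref{lem:surplus}(a) show that the required flows exist. For example, let $s<n$ be an integer. On the path $1\to\dots\to n$, the vertices $i>s$ have surplus $1$ and the others have none. On the cycle, every vertex has surplus $1$.

For the analysis we need a lower bound on the surplus of a vertex that ignores its out-edges. For $U\subseteq V$ and $y\in U$, define recursively
\begin{equation}\label{eq:F}
F_U(y)=1+\sum_uw(u,y)f_{U\setminus y}(u),\qquad f_U(y)=\min(s,F_U(y)),\qquad e_U(y)=F_U(y)-f_U(y),
\end{equation}
where $f_U$ and $e_U$ vanish outside $U$. By induction, these quantities are non-decreasing in $U$, and $F_U(y)$ is at most the total weight $I_U(y)$ of the paths inside $U$ that end at $y$. In particular,
\begin{equation}\label{eq:e}
e_U(y)\le(I(y)-s)_+.
\end{equation}
Moreover, $e_U(y)$ depends only on the out-edges of the vertices in $U\setminus y$.

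\begin{lemma}\label{lem:surplus}
Let $H=H_G(s)$ and $U\subseteq V$.
\begin{enumerate}
\item[(a)] The source vector $1-K^H$ has a non-negative flow, and $\|\lambda_G\|\le B_G(s)$.
\item[(b)] $e_U\le\lambda_G$.
\item[(c)] For every $y\in V$, we have $I(y)\le s+\sum_{z\in U}e_U(z)h(z,y)+\sum_{z\notin U}I(z)h(z,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_U(y)$ be the total weight of the paths inside $U\setminus H$ that end at $y$, and let $g_U=f_U-p_U$. If $y\in H$ then $g_U(y)=f_U(y)$. If $y\in U\setminus H$ then $F_U(y)<s$, and so
\[g_U(y)=\sum_uw(u,y)g_{U\setminus y}(u).\]
By induction, $g_U$ is non-negative and non-decreasing in $U$. A path collides at $v$ when it contains $v$ and its last vertex picks $v$. Therefore
\[K^H(v)=\sum_uw(u,v)\big(p_V(u)-p_{V\setminus v}(u)\big)\le\sum_uw(u,v)\big(f_V(u)-f_{V\setminus v}(u)\big).\]
This says that $F_V\le1-K^H+Pf_V$. Hence $f_V$ is a non-negative flow, $\Phi\ge f_V\ge p_V$, and $\lambda_G\ge(F_V-s)_+=e_V\ge e_U$. By~\eqref{eq:conserve},
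\[\|\lambda_G\|\le n-\|K^H\|-\sum_u\kappa(u)p_V(u).\]
The two subtracted terms count the random paths that avoid $H$, according to how they stop. So the right side equals $I(H)$. This proves (a) and (b).

For (c), let $h_U(z,y)$ be the total weight of the paths from $z$ to $y$ inside $U$. We claim that $I_U(y)-f_U(y)\le\sum_ze_U(z)h_U(z,y)$. For $y\in U$, induction on $|U|$ gives
\begin{align*}
I_U(y)-f_U(y)&=e_U(y)+\sum_uw(u,y)\big(I_{U\setminus y}(u)-f_{U\setminus y}(u)\big)\\
&\le e_U(y)+\sum_{z\ne y}e_{U\setminus y}(z)\sum_uh_{U\setminus y}(z,u)w(u,y)\le\sum_ze_U(z)h_U(z,y).
\end{align*}
Now use $f_U\le s$ and $h_U\le h$, and bound the paths that meet $V\setminus U$ by~\eqref{eq:cut}.
\end{proof}

The next lemma controls the effect of erasing out-edges.

\begin{lemma}\label{lem:erase}
If $A\supseteq H_G(s)\cup R$, then $\lambda_{G_R}\le\lambda_G^A$ and
\[\|\lambda_G^A-\lambda_{G_R}\|\le s|R|+I(A)-I(H_{G_R}(s)\cup R).\]
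In particular, if $I(x)\ge s$ then
\begin{equation}\label{eq:stable}
\lambda_{G_x}\le\lambda_G,\qquad\|\lambda_G-\lambda_{G_x}\|\le s+B_G(s)-B_{G_x}(s).
\end{equation}
\end{lemma}
\begin{proof}
Let $A'=H_{G_R}(s)\cup R$, a subset of $A$. A random path in $G_R$ that meets $R$ stops there without a collision. So the source vector that defines $\lambda_{G_R}$ is $1-K_G^{A'}$, which is at most $1-K_G^A$. The difference counts only paths that meet $A$ and avoid $A'$, and hence has norm at most $I(A)-I(A')$. Apply Lemma~\ref{lem:compare}(a). For~\eqref{eq:stable}, take $R=\{x\}$ and $A=H_G(s)$. The set $H_{G_x}(s)$ contains $x$, so it has the same influence in $G$ and in $G_x$.
\end{proof}

\subsection{The mechanism}

Fix an order on $V$. The mechanism uses $\beta=10^{-3}$ and two absolute constants $\alpha\ge4$ and $\varepsilon\in(0,1/4]$, chosen in the proof of Theorem~\ref{thm:main}. A \emph{scale} is a pair $(s,m)$, where $s\in[1/4,n]$ and $m\in\{1,2,4,\dots\}$ is at most $4n$. The number $m$ is a guess for $B_G(s)/s$. For each scale, put
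\[\rho=\frac{\varepsilon}{s\,m^{5/6}},\qquad r=\frac{\beta s}{2\sqrt m}.\]
The \emph{trial} of a vertex $x$ at this scale is the following procedure, in which all surpluses have cap $s$.
\begin{enumerate}
\item Draw independent uniform marks $\xi_y\in[0,1]$ for all $y\in V$.
\item Form the shortlist $S_x=\{x\}\cup\{y:\xi_y<\rho\lambda_{G_x}(y)\}$.
\item Call a member $y$ of a set $S$ \emph{confirmed in $S$} if $I_{G_S}(y)\ge s$ and $\xi_y<\rho\lambda_{G_S}(y)$.
\item Declare that $x$ \emph{wins} if it is the first confirmed member of $S_x$.
\end{enumerate}
A scale is \emph{$\alpha$-admissible} for $x$ if
\begin{gather}
s\le I(x),\qquad I^*_{G_x}\le\alpha s,\label{eq:A1}\\
ms/\alpha\le B_{G_x}(s)\le\alpha ms,\label{eq:A2}\\
B_{G_x}(s-r)-B_{G_x}(s)\le\alpha\,s\,m^{2/3}.\label{eq:A3}
\end{gather}
The \emph{score} of $x$ is
\[q_\alpha(x)=\sum_m\int_{1/4}^n\mathbf 1[(s,m)\text{ is $\alpha$-admissible for }x]\,\Pr(x\text{ wins at }(s,m))\,\frac{ds}s.\]
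The Shortlist mechanism $\cl M_{sl}$ selects $x$ with probability $q_\alpha(x)/C_\alpha$, where $C_\alpha$ is the constant of Proposition~\ref{prp:ic}. With the remaining probability it returns $\emptyset$.

\section{Shortlist on general networks}

Our main tool says that if a small source sends a noticeable flow through every vertex of a set, then the set has small influence. We postpone its proof to Section~\ref{sec:cover}.

\begin{lemma}[Covering inequality]\label{lem:cover}
Let $a\in\mathbb R_{\ge0}^V$, $\delta>0$ and $\emptyset\ne A\subseteq V$. Suppose that $\sum_za(z)h(z,y)\ge\delta$ for all $y\in A$. Then $t:=\|a\|/\delta$ is at least $1$, and
\[I(A)\le16\,I^*\,t\log^2(4t).\]
\end{lemma}

A first consequence is that one vertex cannot change $B$ by much more than a small shift of the threshold does.

\begin{lemma}\label{lem:shift}
If $I(x)\ge t>0$ and $0<r\le I^*$, then
\[B_G(t+r)-W\le B_{G_x}(t)\le B_G(t),\qquad\text{where }W=16I^*\,\frac{I^*}r\log^2\frac{4I^*}r.\]
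\end{lemma}
\begin{proof}
The set $H_{G_x}(t)$ contains $x$, so its influence in $G$ is $B_{G_x}(t)$. It is a subset of $H_G(t)$. By~\eqref{eq:cut}, we have $H_G(t+r)\subseteq H_{G_x}(t)\cup\{y:I^*h(x,y)\ge r\}$. The last set has influence at most $W$ by Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Feasibility and incentive compatibility}

\begin{proposition}\label{prp:ic}
For every $\alpha\ge4$ there is a constant $C_\alpha$ such that $\sum_xq_\alpha(x)\le C_\alpha$ in every network. Mechanism $\cl M_{sl}$ is well-defined and IC on all networks.
\end{proposition}

To prove this, we run all the trials of one scale with the same marks and compare them with the \emph{common shortlist}
\[S=\{y:\xi_y<\rho\lambda_G(y)\}.\]
Write $H=H_G(s)$ and $B=B_G(s)$. Lemma~\ref{lem:surplus}(a) gives $\EE|S|\le\rho B$.

\begin{lemma}\label{lem:couple}
Let $X\subseteq H$, and suppose that $\|\lambda_G-\lambda_{G_x}\|\le\Delta$ for all $x\in X$. Let $Q_X$ be the probability that $S$ has a confirmed member and the first one lies in $X$. Then
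\[Q_X-\rho^2B\Delta\le\sum_{x\in X}\Pr(x\text{ wins})\le Q_X+\rho^2B(\Delta+I^*).\]
\end{lemma}
\begin{proof}
Let $x\in X$. If $S_x=S$, then $x$ wins exactly when it is the first confirmed member of $S$. So these two events can differ in only two cases.

The first case is that $x\in S$ and $S_x\setminus x\ne S\setminus x$. These two conditions are independent, and their probabilities are at most $\rho\lambda_G(x)$ and $\rho\Delta$. Summing over $x$ gives at most $\rho^2B\Delta$.

The second case is that $x\notin S$ and $x$ wins, which matters only for the upper bound. By~\eqref{eq:stable}, $S_x\subseteq H\cup S$. Lemma~\ref{lem:erase} then gives
\[\rho\lambda_G(x)\le\xi_x<\rho\lambda_{G_{S_x}}(x)\le\rho\lambda_G^{H\cup S}(x).\]
As $x\in H$, the set $H\cup S$ is independent of $\xi_x$. By Lemma~\ref{lem:erase} with $R=\emptyset$, the probabilities of this case sum to at most
\[\rho\,\EE\|\lambda_G^{H\cup S}-\lambda_G\|\le\rho\,\EE[I(H\cup S)-I(H)]\le\rho I^*\,\EE|S|\le\rho^2BI^*.\qedhere\]
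\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:ic}]
The score of $x$ is a function of $G_x$, because $I(x)=I_{G_x}(x)$ and $x\in S_x$. So the mechanism is IC once we bound the sum of the scores. In this proof, implicit constants depend only on $\alpha$.

Suppose that $(s,m)$ is $\alpha$-admissible for $x$. By~\eqref{eq:cut} and~\eqref{eq:A1},
\begin{equation}\label{eq:range}
s\le I^*\le I^*_{G_x}+I(x)\le2\alpha s.
\end{equation}
Apply Lemma~\ref{lem:shift} with $t=s-r$. Here $W=O(s\sqrt m\log^2(2m))=O(sm^{2/3})$, so~\eqref{eq:A3} gives
\[B_{G_x}(s)\le B\le B_{G_x}(s-r)+W\le B_{G_x}(s)+O(sm^{2/3}).\]
It follows from~\eqref{eq:A2} that $B=\Theta(ms)$, and from~\eqref{eq:stable} that $\|\lambda_G-\lambda_{G_x}\|=O(sm^{2/3})$.

Now fix a scale and let $X$ be the set of vertices for which it is admissible. If $X\ne\emptyset$, Lemma~\ref{lem:couple} yields
\[\sum_{x\in X}\Pr(x\text{ wins})\le1+O(\rho^2\cdot ms\cdot sm^{2/3})=O(1).\]
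By~\eqref{eq:range}, $X$ is empty unless $s\in[I^*/(2\alpha),I^*]$. For each such $s$, only $O(1)$ powers of two $m$ satisfy $B=\Theta(ms)$. Integrating against $ds/s$ completes the proof.
\end{proof}

\subsection{The approximation ratio}

\begin{theorem}\label{thm:main}
There are absolute constants $\alpha$, $\varepsilon$ and $C$ such that $\cl M_{sl}$ is IC and, in every network $G$,
\[\EE[I(\cl M_{sl}(G))]\ge I^*/C.\]
\end{theorem}

\begin{proof}
We find many scales near which $B_G$ changes slowly. We then show that these scales are admissible for all influential vertices, and that at each of them the common shortlist has a confirmed member with constant probability. Implicit constants are absolute, and do not depend on $\alpha$ or $\varepsilon$.

\medskip\noindent\emph{Step 1: regular thresholds.}
On $(0,I^*]$, the function $\Psi(t)=(B_G(t)/I^*)^{-1/8}$ is a non-decreasing step function with values in $(0,1]$. Call $s\in[I^*/4,I^*/2]$ \emph{regular} if
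\[\Psi(s+d)-\Psi(s-d)\le48d/I^*\qquad\text{for all }0<d<s.\]
Any compact set of irregular points is covered by finitely many intervals $(s-d,s+d)$ that violate this inequality. By Vitali's covering lemma, a disjoint subfamily has total length at least a third of the measure of the set. The increments of $\Psi$ over these disjoint intervals sum to at most $1$, so their total length is at most $I^*/24$. Hence the irregular points have measure at most $I^*/8$, and the regular points have measure at least $I^*/8$.

Fix a regular $s$, and let $m$ be the power of two with $ms\le B<2ms$. Then $(s,m)$ is a scale and $\Psi(s)\ge m^{-1/8}$. If $0<u\le\beta m^{-1/8}$, both ratios $\Psi(s\pm us)/\Psi(s)$ are within $\theta=24um^{1/8}\le1/16$ of $1$. Since $(1+\theta)^{-8}\ge1-8\theta$ and $(1-\theta)^{-8}\le1+16\theta$, we get
\begin{equation}\label{eq:regular}
|B_G(s\pm us)-B|\le400\,u\,m^{1/8}B\qquad\text{for }0<u\le\beta m^{-1/8}.
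\end{equation}

\medskip\noindent\emph{Step 2: admissibility.}
Let $x\in H$. By~\eqref{eq:regular}, $|B_G(s\pm r)-B|=O(sm^{5/8})$. As $I^*\le4s$, Lemma~\ref{lem:shift} holds with $W=O(sm^{2/3})$. Therefore
\[B-O(sm^{2/3})\le B_{G_x}(s)\le B_{G_x}(s-r)\le B+O(sm^{2/3}).\]
We also have $s\le B_{G_x}(s)\le B$. Using the first lower bound for large $m$ and the second for bounded $m$, we obtain $B_{G_x}(s)=\Theta(ms)$. We can thus fix an absolute $\alpha$ for which~\eqref{eq:A1}--\eqref{eq:A3} hold for every $x\in H$.

By~\eqref{eq:stable}, Lemma~\ref{lem:couple} applies with $X=H$ and $\Delta=O(sm^{2/3})$. Every confirmed vertex lies in $H$, so $Q:=Q_H$ is the probability that $S$ has a confirmed member. We conclude that
\begin{equation}\label{eq:wins}
\sum_{x\in H}\Pr(x\text{ wins})\ge Q-O(\varepsilon^2).
\end{equation}

\medskip\noindent\emph{Step 3: surplus survives the erasure.}
Let $R$ be any set with $|R|\le2\rho B$, and let $U=V\setminus R$. Define $a(z)=e_U(z)$ on $U$ and $a(z)=I(z)$ on $R$. Put $\delta=\beta sm^{-1/8}$. By Lemma~\ref{lem:surplus}(c), $\sum_za(z)h(z,y)\ge\delta$ for every $y\in H_G(s+\delta)$. By~\eqref{eq:regular}, this set has influence at least $ms/2$. Lemma~\ref{lem:cover} gives
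\[ms/2\le64\,s\,t\log^2(4t),\qquad t=\|a\|/\delta\ge1.\]
Hence $t=\Omega(m^{23/24})$, and $\|a\|\ge2c\,sm^{5/6}$ for an absolute $c\in(0,1]$. The members of $R$ contribute at most $2\rho BI^*\le16\varepsilon sm^{1/6}$ to $\|a\|$. If $\varepsilon\le c/16$, it follows that
\begin{equation}\label{eq:survive}
\rho\,\|e_{V\setminus R}\|\ge c\varepsilon\qquad\text{whenever }|R|\le2\rho B.
\end{equation}

\medskip\noindent\emph{Step 4: some member is confirmed.}
Given the marks, call a set $R$ \emph{idle} if $|R|\le2\rho B$ and no member of $R$ is confirmed in $R$. By Markov's inequality, $S$ is idle with probability at least $1/2-Q$. For $y\in V$, let $\cl E_y$ be the event that $R=S\setminus y$ is idle and $\xi_y<\rho e_{V\setminus R}(y)$.

We claim that on $\cl E_y$, the vertex $y$ is the only confirmed member of $S$. First, $y\in S$ by Lemma~\ref{lem:surplus}(b). The number $e_{V\setminus R}(y)$ is positive, and it is the same in $G$ and in $G_S$. So Lemma~\ref{lem:surplus}(b) and~\eqref{eq:e}, applied to $G_S$, show that $y$ is confirmed in $S$. Next, $I_{G_R}(y)=I_{G_S}(y)\ge s$, so~\eqref{eq:stable}, applied to $G_R$, gives $\lambda_{G_S}\le\lambda_{G_R}$. Also $I_{G_S}\le I_{G_R}$. Any other vertex confirmed in $S$ would therefore be confirmed in $R$, which is idle. This proves the claim.

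The events $\cl E_y$ are thus disjoint, and their probabilities sum to at most $Q$. Neither the set $S\setminus y$ nor its being idle depends on $\xi_y$. Moreover, $\rho e_U(y)\le\rho I^*\le1$ for all $U$. Hence
\[\Pr(\cl E_y)=\EE\big[\mathbf 1[S\setminus y\text{ is idle}]\,\rho e_{V\setminus(S\setminus y)}(y)\big]\ge\EE\big[\mathbf 1[S\text{ is idle}]\,\rho e_{V\setminus S}(y)\big].\]
The inequality holds because the two random variables agree when $y\notin S$, and the second vanishes when $y\in S$. Summing over $y$ and using~\eqref{eq:survive}, we get $Q\ge c\varepsilon(1/2-Q)$. So $Q\ge c\varepsilon/4$.

\medskip\noindent\emph{Step 5: conclusion.}
Fix $\varepsilon\le c/16$ so small that the error term in~\eqref{eq:wins} is at most $c\varepsilon/8$. Each $x\in H$ has $I(x)\ge s$. Integrating over the regular thresholds gives
\begin{equation}\label{eq:value}
\sum_xq_\alpha(x)I(x)\ge\int_{\text{regular }s}s\cdot\frac{c\varepsilon}8\,\frac{ds}s\ge\frac{c\varepsilon}{64}\,I^*.
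\end{equation}
Together with Proposition~\ref{prp:ic}, this proves the theorem with $C=64C_\alpha/(c\varepsilon)$.
\end{proof}

\section{Proof of the covering inequality}\label{sec:cover}

Suppose that $I(A)$ is large. We would like to argue that the paths which reach $A$ continue as the paths from the source $a$ do, and pile up at some vertex. However, a path that reaches $A$ may soon collide with its own past. We avoid this by splicing it into a path from the source at their first contact. The work lies in bounding how many times each spliced path is counted.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Since $h\le1$, we have $t\ge1$. Let $\gamma=(\gamma_0,\gamma_1,\dots)$ be a random path whose first vertex has distribution $a/\|a\|$. It visits each vertex of $A$ with probability at least $1/t$. Let $\cl A$ be the family of paths that meet $A$ exactly at their last vertex. Let $\nu(y)$ be the total weight of the members of $\cl A$ that end at $y$, and put $b=\|\nu\|=I(A)>0$.

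\medskip\noindent\emph{Stopping the path $\gamma$.}
Let
\[u_i=\EE\Big[\sum_{k\ge i}\nu(\gamma_k)\Bigm|\gamma_0,\dots,\gamma_i\Big],\]
with $u_i=0$ once the path has ended. Put $J=\lfloor\log(2t)\rfloor+1\le\log(4t)$. For $0\le j\le J$, define
\[L_j=\Big(1-\frac jJ\Big)\frac b{4t},\qquad T_j=\min\{i:u_i\le L_j\}.\]
These are bounded stopping times, $T_0\le\dots\le T_J$. The conditional expectation of $\sum_{k\ge T_j}\nu(\gamma_k)$ at time $T_j$ is at most $L_j$. Consequently, on the event $i<T_j$, where $j<J$,
\begin{equation}\label{eq:gain}
\EE\Big[\sum_{i\le k<T_{j+1}}\nu(\gamma_k)\Bigm|\gamma_0,\dots,\gamma_i\Big]\ge L_j-L_{j+1}=\frac b{4tJ}.
\end{equation}
For a path $\pi$, let $\tau_j(\pi)$ be the probability that $\gamma$ meets $\pi$ at a time smaller than $T_j$. This can only grow when $\pi$ is extended.

\medskip\noindent\emph{Dividing $\cl A$ into classes.}
Put $\theta_j=2^j/(2t)$, so that $\theta_J>1$. If $\pi\in\cl A$ ends at $y$ and $\tau_0(\pi)<\theta_0$, then with probability at least $1/(2t)$ the path $\gamma$ visits $y$ at time $T_0$ or later. The total weight of such paths $\pi$ is therefore at most $2tL_0=b/2$. Every other member of $\cl A$ belongs to at least one of the classes
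\[\cl A_j=\{\pi\in\cl A:\ \tau_j(\pi)\ge\theta_j,\ \ \tau_{j+1}(\pi)<2\theta_j\},\qquad0\le j<J.\]
We will show that the total weight $w(\cl A_j)$ of each class is at most $8tJI^*$. This gives $b/2\le8tJ^2I^*$, as required.

Fix $j$. Let $\cl E(\pi,y)$ be the event that, for some $k<T_{j+1}$, we have $\gamma_k=y$ and $(\gamma_0,\dots,\gamma_k)$ meets $\pi$. Applying~\eqref{eq:gain} at the first time that $\gamma$ meets $\pi$, we get
\begin{equation}\label{eq:lowercount}
\sum_y\nu(y)\Pr(\cl E(\pi,y))\ge\theta_j\,\frac b{4tJ}\qquad\text{for every }\pi\in\cl A_j.
\end{equation}

\medskip\noindent\emph{Splicing.}
We claim that for every vertex $y$,
\begin{equation}\label{eq:uppercount}
\sum_{\pi\in\cl A_j}w(\pi)\Pr(\cl E(\pi,y))\le2\theta_jI(y).
\end{equation}
For a path $\zeta$, let $\mu(\zeta)$ be the probability that $\gamma$ begins with $\zeta$. Call $\zeta=(\zeta_0,\dots,\zeta_k)$ \emph{early} if $\mu(\zeta)>0$ and $k<T_{j+1}$ whenever $\gamma$ begins with $\zeta$. Since $T_{j+1}$ is a stopping time, the left side of~\eqref{eq:uppercount} is the sum of $w(\pi)\mu(\zeta)$ over all $\pi\in\cl A_j$ and all early paths $\zeta$ that meet $\pi$ and end at $y$.

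For such a pair, let $z$ be the first vertex along $\pi$ that lies on $\zeta$, and let $\pi'$ be the prefix of $\pi$ that ends at $z$. Then $\tau_{j+1}(\pi')<2\theta_j$. No member of $\cl A$ is a proper prefix of another, so the members that extend a given $\pi'$ have total weight at most $w(\pi')$. It is therefore enough to bound the sum of $w(\pi')\mu(\zeta)$ over the distinct pairs $(\pi',\zeta)$ that arise.

Cut $\zeta$ at $z$ into a prefix $\zeta'$ and a suffix $\zeta''$, both containing $z$. Let $\omega$ be $\pi'$ followed by $\zeta''$. As $\pi'$ meets $\zeta$ only at $z$, the path $\omega$ is simple and ends at $y$, and $\zeta'$ meets $\omega$ only at $z$. Moreover,
\[w(\pi')\mu(\zeta)=w(\omega)\mu(\zeta'),\]
and the pair $(\omega,\zeta')$ determines $(\pi',\zeta)$.

Fix a path $\omega$ that arises, and let $\omega^*$ be its longest prefix with $\tau_{j+1}(\omega^*)<2\theta_j$. Every $\zeta'$ that arises with $\omega$ is early, and meets $\omega^*$ exactly at the last vertex of $\zeta'$. The events that $\gamma$ begins with these paths $\zeta'$ are therefore disjoint, and each implies that $\gamma$ meets $\omega^*$ before time $T_{j+1}$. So the numbers $\mu(\zeta')$ sum to at most $\tau_{j+1}(\omega^*)<2\theta_j$. The weights $w(\omega)$ sum to at most $I(y)$, which proves~\eqref{eq:uppercount}.

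Finally, multiply~\eqref{eq:uppercount} by $\nu(y)$, sum over $y$, and use~\eqref{eq:lowercount}:
\[w(\cl A_j)\,\theta_j\,\frac b{4tJ}\le2\theta_j\sum_y\nu(y)I(y)\le2\theta_j\,b\,I^*.\]
Hence $w(\cl A_j)\le8tJI^*$.
\end{proof}

\section{Mechanism with polynomial running time}\label{sec:poly}

The score involves sums over all simple paths. We can replace them by estimates without harming incentive compatibility, as long as the estimates used for $x$ are drawn from $G_x$.

\begin{theorem}\label{thm:poly}
On networks with rational weights, there is an IC mechanism with a constant approximation ratio whose output can be sampled in expected polynomial time.
\end{theorem}

\begin{proof}
By~\eqref{eq:value} and Proposition~\ref{prp:ic}, there are absolute constants $0<c_1\le1\le C_1$ with $\sum_xq_\alpha(x)I(x)\ge c_1I^*$ and $\sum_xq_{2\alpha}(x)\le C_1$. Let $Z$ be $\ln(4n)$ times the number of values of $m$. We will construct for each $x$ a coin that reads only $G_x$, can be flipped in expected polynomial time, and has a probability $b_x$ of heads with
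\begin{equation}\label{eq:coin}
q_\alpha(x)-\frac{c_1}{2n}\le Zb_x\le q_{2\alpha}(x)+\frac{c_1}{2n}.
\end{equation}

\medskip\noindent\emph{From coins to a mechanism.}
Fix a rational $D\in[Z/(8C_1),Z/(4C_1)]$ that depends only on $n$. By~\eqref{eq:coin}, $\sum_xDb_x\le1/2$ and $\sum_xDb_xI(x)\ge c_1I^*/(16C_1)$. So selecting $x$ with probability exactly $Db_x$ is IC and has a constant ratio.

To do this, call it a \emph{draw} to pick a uniform vertex and flip its coin. A draw shows heads with probability $p=\sum_xb_x/n$. Huber's Bernoulli factory~\cite{Hub16} takes a number $M>1$ and independent flips of a coin of unknown bias $p\le1/(2M)$. It returns a flip of bias exactly $Mp$, using $O(M)$ flips in expectation. For $M\le1$ the same task is trivial. We use it with $M=nD$. On tails we return $\emptyset$. On heads we make fresh draws until one shows heads, and return its vertex. Then $x$ is returned with probability $nDp\cdot b_x/(np)=Db_x$, and the expected number of draws is $O(nD+1)$.

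\medskip\noindent\emph{The coin of $x$.}
Choose $m$ uniformly, choose $s\in[1/4,n]$ with density proportional to $1/s$, and draw the marks. An ideal coin, which shows heads when the scale is $\alpha$-admissible and $x$ wins, has bias $q_\alpha(x)/Z$. We simulate it with an inverse-polynomial accuracy $\eta$, reading $s$ and the marks to sufficient precision. By sampling random paths and using Hoeffding's inequality, we estimate each required $I(y)$, $I(A)$ and $K^A(v)$ to within $\eta$ in polynomial time, with total failure probability at most $\eta$. The coin makes three kinds of decisions.

First, it identifies the sets $H_{G_x}(s)$, $H_{G_x}(s-r)$ and $H_{G_{S_x}}(s)$. It succeeds unless an influence lies within $\eta$ of the relevant threshold. For the first two sets this has probability $O(n\eta)$ over $s$.

For the third set we must allow for the dependence of $S_x$ on $s$. Subtracting $d$ from a flow shows that raising the cap by $d$ has the same effect on the surplus as adding $d(P1-1)$ to the source vector. This vector has norm at most $2nd$. By Lemma~\ref{lem:compare}(b), the map $s\mapsto\rho\lambda_{G_x}$ is therefore $O(n)$-Lipschitz between the at most $n$ points where $H_{G_x}(s)$ changes. Divide $[1/4,n]$ into equal intervals of length $\Theta(\sqrt\eta)$. Let $S'$ be the shortlist formed with the same marks at the left end of the interval that contains $s$. Then $\Pr(S'\ne S_x)=O(n\sqrt\eta)$. Given $m$, the interval and the marks, the set $S'$ is fixed, and $s$ is within $\eta$ of an influence in $G_{S'}$ with probability $O(n\sqrt\eta)$.

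Second, the coin compares marks with surpluses. It lowers the estimates of $K$ by $\eta$, so that a flow exists, and finds the largest flow by linear programming. By Lemma~\ref{lem:compare}(b), the error in the surplus is $O(n\eta)$. The mark $\xi_y$ is compared only with $\rho\lambda_{G_x}(y)$ and $\rho\lambda_{G_{S_x\cup y}}(y)$, and neither depends on $\xi_y$. So some comparison is wrong with probability $O(n^2\eta)$.

Third, the coin tests the inequalities in~\eqref{eq:A1}--\eqref{eq:A3} that involve $\alpha$, using $3\alpha/2$ in its place. When the sets are identified correctly and $\eta$ is small, it accepts every $\alpha$-admissible scale and only $2\alpha$-admissible scales.

The total probability of error is $O(n^2\sqrt\eta)$. For a suitable inverse-polynomial $\eta$ this is at most $c_1/(2nZ)$, which gives~\eqref{eq:coin}.
\end{proof}

\end{document}
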